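\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\pa}{\partial}

\title[$C^k$ Whitney and Luzin theorems for mappings into $\mathbb{H}^n$]
{Whitney extension and the Luzin property of higher order for horizontal mappings into the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, Whitney extension theorem, Luzin property, finiteness principle}
\subjclass[2020]{53C17, 58C25, 46E35}

\begin{document}

\begin{abstract}
Let $k\ge2$ and $m\le n$. We prove that every horizontal mapping of class $C^{k-1,1}$ from a domain in $\R^m$ into the Heisenberg group $\Hn$ coincides with a horizontal $C^k$ mapping off a set of arbitrarily small measure. For $m\ge2$ this is sharp: it fails for a mapping that lies in $W^{k,p}$ for every finite $p$. The proof rests on a Whitney extension theorem, with a necessary and sufficient condition, for jets of constant rank. We also show that the extension problem has no finiteness principle when $m\ge2$, and that without a rank condition $C^\infty$ horizontal data may have no horizontal extension of class $C^2$.
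\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Whitney underlie much of the use of smooth functions in geometric measure theory. The first \cite{Wh1} describes the \emph{$k$-jets} on a compact set $K\subset\R^m$, that is, the families of Taylor polynomials of order $k$ that a $C^k$ function can have at the points of $K$. The second \cite{Wh2}, \cite[3.1.15]{Fed} says that a function of class $C^{k-1,1}_{\rm loc}$ on an open set coincides with a function in $C^k(\R^m)$ off a set of arbitrarily small measure. This \emph{Luzin property} is shared by all functions in $W^{k,1}$ \cite{LT}. We study both theorems for mappings $F=(f,g,h)$ from $\R^m$ into the Heisenberg group $\Hn=\R^n\times\R^n\times\R$ that are \emph{horizontal}:
\begin{equation}\label{hor}
dh=g\cdot df .
\end{equation}
Our main result, Theorem \ref{luzin}, establishes the Luzin property for all $k\ge2$ and all $m\le n$.

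For curves the subject is well developed. Zimmerman \cite{Z1} proved the $C^1$ extension theorem, and Speight \cite{Sp} the $C^1$ Luzin property. Pinamonti, Speight and Zimmerman \cite{PSZ1} characterized the $k$-jets of horizontal curves by a condition on pairs of points. Capolli, Pinamonti and Speight \cite{CPS} deduced the $C^k$ Luzin property for a class that contains all horizontal $W^{k,1}$ curves in $\mathbb H^1$. See \cite{DIZ,PSZ2,Z2} for refinements and finiteness principles, and \cite{JS,SZ} for curves in other Carnot groups. In several variables, Lipschitz mappings into $\Hn$ can always be extended when $m\le n$ \cite{Gr,WY}, but not when $m>n$ \cite{BF}. Haj\l asz posed the $C^1$ extension problem in the range $m\le n$, together with the Luzin problem for curves; see \cite{Z1}. We consider these questions in higher order, for $k\ge2$ and $m\le n$:
\begin{itemize}
\item (Whitney extension) Which $k$-jets on a compact subset of $\R^m$ come from a horizontal $C^k$ mapping into $\Hn$?
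\item (Luzin property) Which horizontal mappings agree with a horizontal $C^k$ mapping off a set of small measure?
\end{itemize}

In view of \cite{Wh1,PSZ1,Z2} and of the finiteness principle of Brudnyi, Shvartsman and Fefferman \cite{Fef}, one would expect extendability to be detected by subsets of bounded cardinality. This fails as soon as $m\ge2$.

\begin{proposition}\label{finite}
Let $k,m,n\ge2$. There are a compact set $K\subset\R^m$ and polynomial mappings $J_a$, $a\in K$, with the following properties.
\begin{enumerate}
\item For every $N$ there is $C_N$ such that, whenever $S\subset K$ has at most $N$ points, some horizontal $F_S:\R^m\to\Hn$ with $\|DF_S\|_{C^{k-1,1/3}}\le C_N$ has $k$-jet $(J_a)_{a\in S}$ on $S$.
\item No horizontal $C^k$ mapping has $k$-jet $(J_a)_{a\in K}$ on $K$.
\end{enumerate}
\end{proposition}

One might next hope that extra smoothness of the data removes the difficulty, as it does for curves. In general no amount of smoothness is enough.

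\begin{proposition}\label{smooth}
Let $m=n\ge87$. There is a $C^\infty$ mapping $F:\R^m\to\Hn$, horizontal on a bounded open set $U$, such that no horizontal $C^2$ mapping defined near $\overline U$ agrees with $F$ on $U$.
\end{proposition}

The obstruction here lies at points where the rank of $DF$ drops. We say that $F\in C^k$ has \emph{constant rank $r$ on $K$} if $DF$ has rank $r$ on $K$ and its minors of size $r+1$ vanish on $K$ together with their derivatives of order at most $k-1$. Locally, the extension problem for such data can be put in the \emph{normal form} of Lemma \ref{normal}: the variables are $z=(x,y)\in\R^r\times\R^s$, with $r+s=m$, and
\begin{equation}\label{nf}
f=(x,u),\qquad g=(p,q),\qquad p\in\R^r,\quad u,q\in\R^{n-r}.
\end{equation}
We then write $F=(x,u,p,q,h)$. Constant rank $r$ means that the $k$-jet of $F$ on $K$ does not depend on $y$. Let $d(z)=\min\{1,\operatorname{dist}(z,K)\}$. We write $\phi=o_k(d^\alpha)$ if $\phi$ vanishes on $K$, is $C^k$ off $K$, and $d^{|\beta|-\alpha}\pa^\beta\phi\to0$ uniformly as $d\to0$ for $|\beta|\le k$.

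\begin{theorem}\label{ext}
Let $k\ge2$ and $m\le n$, and let $K\subset\R^m$ be compact. Let $F=(x,u,p,q,h)$ be a $C^k$ mapping whose $k$-jet on $K$ does not depend on $y$, and let $\tilde u,\tilde q$ be the classical Whitney extensions of the $k$-jets of $u,q$ on $K$. Then a horizontal $C^k$ mapping $G:\R^m\to\Hn$ with the same $k$-jet on $K$ as $F$ exists if and only if there is a $C^k$ function $\tilde h$ near $K$, with the same $k$-jet on $K$ as $h$, such that
\begin{equation}\label{cond}
\pa_x\tilde h-\tilde q\cdot\pa_x\tilde u-p=o_k(d^{k}),\qquad
\pa_y\tilde h-\tilde q\cdot\pa_y\tilde u=o_k(d^{2k-1}).
\end{equation}
\end{theorem}

The nonlinear system \eqref{hor} is thus replaced by linear estimates for one scalar function. The second estimate takes the place of the area condition of \cite{Z1}. By Proposition \ref{finite}, whose data have constant rank one, \eqref{cond} cannot be tested on boundedly many points. For smoother data, however, only a pointwise condition remains.

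\begin{corollary}\label{formal}
Let $k\ge2$ and $m\le n$. Suppose that $F\in C^{2k}$ has constant rank on $K$ in the above sense, and that $dh-g\cdot df$ vanishes on $K$ with its derivatives of order at most $2k-1$. Then near each point of $K$ the $k$-jet of $F$ on $K$ is that of a horizontal $C^k$ mapping.
\end{corollary}

The Luzin property needs no hypothesis on the rank.

\begin{theorem}\label{luzin}
Let $k\ge2$ and $m\le n$. Let $\Omega\subset\R^m$ be open and of finite measure, and let $F:\Omega\to\Hn$ be horizontal and of class $C^{k-1,1}_{\rm loc}=W^{k,\infty}_{\rm loc}$. For every $\varepsilon>0$ there is a horizontal $C^k$ mapping $G:\R^m\to\Hn$ such that
\[
|\{z\in\Omega:G(z)\ne F(z)\}|<\varepsilon .
\]
\end{theorem}

For functions and for curves, $W^{k,1}$ regularity would suffice. In several variables the exponent $\infty$ cannot be lowered at all.

\begin{proposition}\label{sobolev}
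Let $k,m,n\ge2$. There are a horizontal mapping $F:(0,1)^m\to\Hn$, of class $W^{k,p}$ for every $p<\infty$, and a set $A\subset(0,1)^m$ of positive measure, such that $|A\cap\{G=F\}|=0$ for every horizontal $C^k$ mapping $G$.
\end{proposition}

\begin{remark}
We do not treat $k=1$ or $m>n$, and we have no criterion for extending jets of variable rank. The number $87$ is not claimed to be optimal.
\end{remark}

Sufficiency in Theorem \ref{ext} comes from one explicit corrugation, performed at all scales simultaneously. Gaining flexibility from corrugations and folds is a familiar idea; see \cite{Gr,EM}. The obstacle to Theorem \ref{luzin} is that \eqref{cond} transmits information along long paths close to $K$, so that the usual appeal to Egorov's theorem is not enough. We block these paths by deleting thin walls from $K$. Their total measure is controlled by a square function estimate of Dorronsoro's type \cite{Do}.

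Section \ref{s2} contains preliminaries, and the three propositions are proved in Section~\ref{s3}. Section \ref{s4} contains the proofs of Theorem \ref{ext} and Corollary \ref{formal}, and Section \ref{s5} that of Theorem \ref{luzin}. These two sections do not use Section \ref{s3}. An algebraic lemma is left to the appendix.

\section{The Heisenberg group $\Hn$}\label{s2}

We give $\Hn$ the product $(f,g,h)*(f',g',h')=(f+f',g+g',h+h'+g\cdot f')$, for which the contact form $dh-g\cdot df$ is left invariant. The coordinates of \cite{Z1} are $(f,g,t)$ with $t=4h-2f\cdot g$. A linear symplectic map of the variables $(f,g)$, extended so as to fix $t$, is an automorphism preserving the contact form. Any two points are joined by a smooth horizontal curve. A horizontal $C^1$ mapping satisfies $\sum dg_i\wedge df_i=0$. Throughout, $k\ge2$.

\begin{lemma}\label{normal}
Let $F$ be of class $C^{l-1,1}$ or $C^l$, $l\ge2$. Suppose that $dh-g\cdot df$ and $\sum dg_i\wedge df_i$ vanish at $a$, and that $DF(a)$ has rank $r$. After an automorphism as above and a change of variables near $a$ of the same class as $F$, the mapping has the form \eqref{nf}.
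\end{lemma}

\begin{proof}
The image of $D(f,g)(a)$ is an isotropic subspace of dimension $r$. Move it to the span of the first $r$ coordinate vectors by a symplectic map. Then $f_1,\dots,f_r$ and $s=m-r$ suitable linear functions are coordinates near $a$.
\end{proof}

In normal form we write $w=(u,q)$, and \eqref{hor} reads $dh=p\cdot dx+q\cdot du$. The rank of $DF$ is $r$ exactly where $\pa_yF=0$. The values $r=0$ and $s=0$ are allowed.

For a positive function $\mu$ on $\R^m\setminus K$, we write $\phi=O_l(\mu)$ if $|\pa^\beta\phi|\le C_\beta\,\mu\, d^{-|\beta|}$ off $K$ for $|\beta|\le l$. A function that is $o_k(d^k)$ is of class $C^k$ and has zero $k$-jet on $K$, and conversely.

We recall Whitney's construction \cite[Chapter VI]{St}. Let $\{Q\}$ be the Whitney cubes of $\R^m\setminus K$, with sides $\rho_Q$, and let $a_Q\in K$ be a point nearest to $Q$. Let $\chi_Q=O_\infty(1)$ be the usual partition of unity, supported in the cubes $Q^*=\frac98Q$. If $v\in C^k$ has Taylor polynomials $T_av$ of order $k$, its Whitney extension is $\tilde v=\sum\chi_QT_{a_Q}v$ off $K$ and $\tilde v=v$ on $K$. It is $C^k$, has the same $k$-jet on $K$ as $v$, and for every $\beta$
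\begin{equation}\label{wh}
\pa^\beta(\tilde v-T_{a_Q}v)=o(\rho_Q^{k-|\beta|})\quad\text{on }Q^*,\text{ uniformly as }\rho_Q\to0.
\end{equation}

Finally, let $a,b$ be $C^k$ functions of $(x,t)$ and let $|\beta|\le k$. Integration by parts gives
\begin{equation}\label{parts}
\pa_x^\beta\int_{t_0}^{t_1}a\,\pa_tb\,dt=\big[a\,\pa_x^\beta b\big]_{t_0}^{t_1}
+\int_{t_0}^{t_1}\Big(\sum_{0\ne\gamma\le\beta}\binom\beta\gamma\pa_x^\gamma a\;\pa_x^{\beta-\gamma}\pa_tb-\pa_ta\;\pa_x^\beta b\Big)dt,
\end{equation}
first for smooth functions and then by approximation.

\section{Proofs of Propositions \ref{finite}, \ref{smooth} and \ref{sobolev}}\label{s3}

For functions $u(y)$, $q(x,y)$, $h(x,y)$ on $\R^2$ with $\pa_yh=qu'$, the mapping
\begin{equation}\label{model}
f=(x,u,0,\dots,0),\qquad g=(\pa_xh,q,0,\dots,0),\qquad h
\end{equation}
is horizontal. In Propositions \ref{finite} and \ref{sobolev} it suffices to take $m=2$. For larger $m$ one adds variables on which nothing depends, and restricts a putative $C^k$ mapping to a plane.

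\begin{proof}[Proof of Proposition \ref{finite}]
Put $l=k+\frac13$, $R_j=8^{-j}$, $\lambda_j=R_j^l$ and $c_j=\lambda_j^{l+1}$ for $j\ge1$. Let $K$ consist of the origin, the segments $\{R_j\}\times[0,R_j]$, and the points $a_j=(R_j+\lambda_j,0)$ and $b_j=(R_j+\lambda_j,R_j)$. Let $J_a$ be \eqref{model} with $u=q=0$, where $h=c_j$ if $a=b_j$ and $h=0$ otherwise.

Let $S\subset K$ have at most $N$ points. For each $b_j\in S$ choose an open interval $I_j\subset(R_j/2,R_j)$ of length $R_j/(2N+2)$ containing no ordinate of a point of $S$. Let $\Theta_j$ rise from $0$ to $1$ within the middle third of $I_j$, with $|\Theta_j^{(i)}|\le C_NR_j^{-i}$. Let $u$ be supported in $\bigcup I_j$, with $u'=R_j^{l-1}$ on that middle third and $|u^{(i)}|\le C_NR_j^{l-i}$ on $I_j$. Let $\chi_j(x)=\chi((x-R_j-\lambda_j)/\lambda_j)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Define $F_S$ by \eqref{model} with
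\[
h=\sum_{b_j\in S}c_j\chi_j(x)\Theta_j(y),\qquad q=\sum_{b_j\in S}c_jR_j^{1-l}\chi_j(x)\Theta_j'(y).
\]
It has the required jet on $S$. The derivatives of order $i\le k+1$ of the $j$th terms of $Dh$ and $q$ are at most $C_N\lambda_j^{l-i}$, and (1) follows.

Suppose that a horizontal $C^k$ mapping $(f,g,h)$ has the jet $(J_a)$ on $K$. On the segment $[a_j,b_j]$ we have $d\le\lambda_j$, so $g=o(\lambda_j^k)$ and $\pa_yf=o(\lambda_j^{k-1})$. Integrating \eqref{hor} gives $\lambda_j^{l+1}=o(\lambda_j^{2k-1+1/l})$. This is false, since $2k-1+1/l>l+1$.
\end{proof}

An operator $Z$ on a symplectic space $(V,\omega)$ is \emph{self-adjoint} if $\omega(Z\xi,\xi')=\omega(\xi,Z\xi')$, or equivalently if $\omega(Z\xi,\xi)=0$ for all $\xi$. Two such operators commute exactly when their product is self-adjoint. The following symplectic analogue of Courter's small maximal commutative algebra \cite{Co} is proved in the appendix.

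\begin{lemma}\label{alg}
On the symplectic space $\R^{58}$ there are linearly independent, commuting, self-adjoint operators $A_1=I,A_2,\dots,A_{28}$ whose span contains every self-adjoint operator that commutes with all of them.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{smooth}]
First let $m=n=87$, $r=58$ and $s=n-r=29$. Choose $c\in C^\infty(\R)$ with $c(0)=0$ and $c=2^{-j^2}$ on $I_j=(2^{-j},\frac32\, 2^{-j})$, $j\ge1$. Define $F$ in normal form by
\[
w=(u,q)=\sum_{i=1}^{28}y_iA_ix,\qquad h=\tfrac12\,q\cdot u+c(y_{29}),\qquad p=\pa_xh-q\cdot\pa_xu .
\]
Since $\omega(A_ix,A_jx)=0$, we have $q\cdot\pa_yu=u\cdot\pa_yq$. Hence $F$ is horizontal on $U=\{|z|<1,\ y_{29}\in\bigcup I_j\}$.

Suppose that $G$ is horizontal, $C^2$, and equal to $F$ on $U$. It has the same $2$-jet as $F$ at $0$. Its first $58$ components, together with $y$, form a local diffeomorphism at $0$ that fixes the points of $U$. We may therefore assume that $G=(x,\tilde u,\tilde p,\tilde q,\tilde h)$ near $0$. The $C^1$ mappings $\zeta_i=\pa_{y_i}(\tilde u,\tilde q)$ satisfy $\omega(\zeta_i,\zeta_j)=0$. As $\pa_x\zeta_1(0)=I$, the set $\Sigma=\{\zeta_1=0\}$ is a $C^1$ graph $x=\sigma(y)$ near $0$, and $(\xi,y)=(\zeta_1,y)$ are $C^1$ coordinates. Expand the identities $\omega(\xi,\zeta_i)=0$ and $\omega(\zeta_i,\zeta_j)=0$ at $\xi=0$. We find that all $\zeta_i$ vanish on $\Sigma$, and that
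\[
d\zeta_i=Z_i(y)\,d\zeta_1\quad\text{at }(\sigma(y),y),
\]
where the $Z_i(y)$ are self-adjoint, commute, and depend continuously on $y$. Moreover $Z_i(0)=A_i$ for $i\le28$, and $Z_{29}(0)=0$.

The dimension of the kernel of a linear map is upper semicontinuous. So for small $y$, the self-adjoint operators commuting with $Z_1(y),\dots,Z_{28}(y)$ form a space of dimension at most $28$, which must be their span. Thus $Z_{29}=\sum_{i\le28}\kappa_iZ_i$ with continuous coefficients $\kappa_i(y)$. Let $e=\pa_{y_{29}}-\sum \kappa_i\pa_{y_i}$. By the symmetry of second derivatives,
\[
\pa_e\zeta_1=\pa_{y_1}\zeta_{29}-\sum \kappa_i\,\pa_{y_1}\zeta_i=\Big(Z_{29}-\sum \kappa_iZ_i\Big)\pa_{y_1}\zeta_1=0\quad\text{on }\Sigma,
\]
and hence $\pa_e\sigma=0$. Peano's theorem gives an integral curve $y(t)$ of $e$ with $y(0)=0$. Then $(0,y(t))\in\Sigma$, where $\pa_y\tilde h=\tilde q\cdot\pa_y\tilde u=0$. Therefore $\tilde h(0,y(t))=0$. But $y_{29}(t)=t$, so for $t\in I_j$ and $j$ large this point lies in $U$ and $\tilde h=2^{-j^2}$ there. This is a contradiction.

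For $m=n>87$, add variables $x'$ to $x$, on which $w$ and $h$ do not depend. Put $G$ in normal form and apply the argument on $\{x'=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sobolev}]
For $j\ge j_0$, with $j_0$ large, let $L_j=\log j$, and choose powers of two $\delta_j\approx1/j$ and $\eta_j\approx1/(j\log^2j)$. Choose powers of two $\rho_j$, with $\rho_{j_0}=1$, such that
\[
\gamma_j=\eta_j\rho_j,\qquad\lambda_j=\delta_j\gamma_j,\qquad\rho_{j+1}\le2^{-j}\lambda_j^2 .
\]
Let $E_{j_0}=[0,1]$. The set $E_j$ is a union of dyadic intervals of length $\rho_j$, called $j$-cells. We obtain $E_{j+1}$ by removing from each $j$-cell the open central interval of length $\gamma_j$, called a $j$-gap. Since $\sum\eta_j<\infty$, the set $A=\{(x,y)\in(0,1)^2:y\in\bigcap E_j\}$ has positive measure.

Let $X_j=[0,\lambda_j]+\gamma_j\mathbb Z$. We use the following functions.
\begin{itemize}
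\item $e_j(x)$ is supported within $\lambda_j$ of $X_j$, with $e_j^{(k)}=L_j^k$ on $X_j$ and $|e_j^{(i)}|\le CL_j^k\lambda_j^{k-i}$.
\item $\Theta_j(y)$ switches between $0$ and $1$ in the middle third of every $j$-gap, is locally constant elsewhere, and satisfies $|\Theta_j^{(i)}|\le C\gamma_j^{-i}$.
\item $u(y)$ vanishes off the gaps. In each $j$-gap it has compact support, $|u^{(i)}|\le C\gamma_j^{k-i}$, and $u'=\gamma_j^{k-1}$ on the middle third.
\end{itemize}
Define $F$ by \eqref{model} with $h=\sum\gamma_j^ke_j\Theta_j$ and $q=\sum\gamma_je_j\Theta_j'$. Then $u\in W^{k,\infty}$, and $h\in C^{k+1}$ because $\sum L_j^k\gamma_j^{k-1}/\delta_j<\infty$. The terms of $q$ have disjoint supports, of measure at most $C\delta_j\eta_j$, and $C^k$ norms at most $CL_j^k$. So $F\in W^{k,p}$ for all $p<\infty$.

Suppose that a horizontal $C^k$ mapping $G$ equals $F$ on a subset of $A$ of positive measure. Near a density point of this subset, the first component of $G$ and $y$ form a diffeomorphism fixing the subset. So we may assume that $G=(x,\tilde u,\tilde p,\tilde q,\tilde h)$ on a dyadic square $S$. We may also assume that $\tilde u,\tilde q$ and $\tilde h-h$ have zero $k$-jet on a compact set $K\subset A\cap S$ with $|K|\ge\frac78|S|$. Their derivatives of order $i\le k$ are then $O(d^{k-i})$. By \eqref{parts}, for $(x,y),(x,y')\in K$ with $y<y'$,
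\begin{equation}\label{jump}
|\pa_x^kh(x,y')-\pa_x^kh(x,y)|\le C\int_y^{y'}d(x,t)^{k-1}dt .
\end{equation}

Let $j$ be large. Call $\{x\}\times I\subset S$ a \emph{crossing} if $x\in X_j$, $I$ is a $j$-cell, and $K$ meets this segment on both sides of the $j$-gap. Between two such points of $K$ the terms of $h$ with index less than $j$ do not change. So the left side of \eqref{jump} is at least $(L_j\gamma_j)^k-C\sum_{i>j}(L_i\gamma_i)^k\ge\frac12(L_j\gamma_j)^k$. Put $T=\gamma_j^{-1}\int_I\min\{d(x,t),\gamma_j\}\,dt$. The part of the crossing where $d>\gamma_j$ has length at most $T$. Since $d$ is $1$-Lipschitz and vanishes somewhere on the crossing, $d\le\gamma_j+T$ on it. Thus \eqref{jump} gives $(L_j\gamma_j)^k\le CT(\gamma_j+T)^{k-1}$, whence $T\ge cL_j\gamma_j$.

The points with $d\le4\rho_{j+1}$ contribute only $o(\gamma_j)$ to $T$. Every other point of the crossing is the centre of a segment parallel to the $x$-axis, of length $\min\{d,\gamma_j\}$, contained in
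\[
N_j=\{2\rho_{j+1}<d\le2\rho_j\}.
\]
So $N_j$ has area at least $cL_j\gamma_j^2$ in the rectangle $(x-\gamma_j,x+\gamma_j)\times I$.

Call $j$ \emph{good} if $|K\cap(X_j\times\R)|\ge\frac34\delta_j|S|$. A segment $\{x\}\times I$ with $x\in X_j$ that is not a crossing has at most half its length in $K$. For good $j$ the crossings therefore cover an area of at least $\frac14\delta_j|S|$. They occur in at least $|S|/(4\gamma_j\rho_j)$ products of a component of $X_j$ with a $j$-cell. Choosing one crossing in each, we get rectangles of bounded overlap, and so $|N_j|\ge c|S|\eta_jL_j$.

For large $j$ the functions $1_{X_j}(x)-\delta_j$ are orthogonal in $L^2(S)$, with squared norms at most $\delta_j|S|$. If $j$ is not good, the inner product with $1_K$ is at most $-\frac18\delta_j|S|$. By Bessel's inequality, $\sum\delta_j<\infty$ over the indices that are not good. Since $\eta_jL_j\le C\delta_j$ and $\sum\eta_jL_j=\infty$, we conclude that $\sum|N_j|=\infty$. This is impossible, because the $N_j$ are disjoint subsets of a bounded set.
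\end{proof}

\section{Proof of the extension theorem}\label{s4}

We first turn an almost horizontal mapping into a horizontal one. This is the only place where $m\le n$ is used.

\begin{lemma}\label{correct}
Let $s\le n-r$. Let $w=(u,q)$ and $h$ be $C^k$ near $K$ and $C^{k+1}$ off $K$, and write
\[
dh-q\cdot du=p\cdot dx+\theta\cdot dy .
\]
Suppose that $p\in C^k$, that the $k$-jet of $F=(x,u,p,q,h)$ on $K$ does not depend on $y$, and that
\[
\pa_xw=O_k(1),\qquad\pa_yw=o_k(d^{k-1}),\qquad\theta=o_k(d^{2k-1}).
\]
Then some horizontal $C^k$ mapping $G:\R^m\to\Hn$ has the same $k$-jet on $K$ as $F$.
\end{lemma}

\begin{proof}
Multiplying $w$ and $h$ by a cutoff function, we may assume that they are defined on $\R^m$ with compact support. There is a smooth, bounded, positive function $a$ on $\R^m\setminus K$ with
\begin{equation}\label{amp}
a=o(d^{k-1}),\qquad a=O_\infty(a),\qquad\pa_yw=O_k(a),\qquad\theta=O_k(a^2d).
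\end{equation}
Indeed, choose positive $\epsilon_j\to0$, with $\epsilon_j/2\le\epsilon_{j+1}\le\epsilon_j$, that bound $d^{|\beta|+1-k}|\pa^\beta\pa_yw|$ and $(d^{|\beta|+1-2k}|\pa^\beta\theta|)^{1/2}$ on $\{0<d\le2^{-j}\}$ for $|\beta|\le k$. Assign the constant $\epsilon_j2^{-j(k-1)}$ to each Whitney cube with $\min\{1,\rho_Q\}=2^{-j}$, and patch these constants with the $\chi_Q$. After multiplying $a$ by a constant we also have $|\pa_yu|\le c_0a$, with $c_0$ as small as we wish.

\emph{Step 1: the profile.} Take $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\vartheta(\tau-j)^2=1$, and set
\[
\psi(\tau,t)=\sqrt2\sum_{j}\vartheta(\tau-j)\,2^{-j}\sin(2^jt),\qquad\pi(\tau,t)=\int_0^t\pa_t\psi(\tau,t')^2\,dt' .
\]
Then $(\pa_t\psi)^2-1$ is a combination of boundedly many cosines with frequencies comparable to $2^\tau$. Hence
\begin{equation}\label{prof}
|\pa_\tau^i\pa_t^l\psi|+|\pa_\tau^i\pa_t^l(\pi-t)|\le C_{i,l}\,2^{(l-1)\tau}.
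\end{equation}

\emph{Step 2: a change of variables.} Let $\delta=O_\infty(d)$ be a regularized distance, comparable to $d$. Put $\tau_0=L-\log_2\delta$, where $L$ is a large constant. For $z=(x,y)\notin K$ define $\tau=\tau(z)$ by
\begin{equation}\label{impl}
\tau=\tau_0(\Pi),\qquad\text{where }\ \Pi=(x,Y),\quad Y_i=\pi(\tau,y_i).
\end{equation}
On the interval $|\tau-\tau_0(z)|\le1$ we have $|Y-y|+|\pa_\tau Y|\le C2^{-L}d$, while $|\nabla\tau_0|\le C/d$. For large $L$ the right side of \eqref{impl} is therefore a contraction of this interval into its interior. The solution is smooth in $z$, and implicit differentiation with \eqref{prof} gives $\nabla\tau=O_\infty(1/d)$ and $Y-y=O_\infty(d)$. Also $|Y-y|\le d/2$. Consequently composition with $\Pi$ preserves the $O_k$ estimates above.

Let $\Gamma$ be the diagonal matrix with entries $\pa_t\psi(\tau,y_i)$. It is bounded by an absolute constant. Differentiating \eqref{impl} gives $\pa_y\tau=(\pa_y\tau_0)(\Pi)\,\pa_yY$, and hence
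\[
\pa_yY=B\Gamma^2,\qquad B=\big(I-\pi_\tau\otimes(\pa_y\tau_0)(\Pi)\big)^{-1},\qquad\|B\|\le2 .
\]
Here $\pi_\tau$ is the column with entries $\pa_\tau\pi(\tau,y_i)$. We use $\psi$ and $\psi_\tau$ in the same way.

\emph{Step 3: the corrugation.} Define $\phi\in\R^{n-r}$ by $\phi_i=a(\Pi)\psi(\tau,y_i)$ for $i\le s$ and $\phi_i=0$ for $i>s$. Thus $\phi=O_\infty(ad)$. Let $U=u\circ\Pi+\phi$, and let $U',u'$ denote the first $s$ components of $U,u$. Then
\[
\pa_yU'=a(\Pi)\Gamma+E\,\pa_yY=\big(a(\Pi)I+EB\Gamma\big)\Gamma,
\]
where
\[
E=(\pa_yu')(\Pi)+\psi\otimes(\pa_ya)(\Pi)+a(\Pi)\,\psi_\tau\otimes(\pa_y\tau_0)(\Pi).
\]
We have $E=O_k(a)$ and $\|E\|\le C(c_0+2^{-L})a(\Pi)$. Fix $c_0$ and $L$ so that $\|EB\Gamma\|\le\frac12a(\Pi)$. The matrix $N=B\Gamma(a(\Pi)I+EB\Gamma)^{-1}$ then satisfies
\begin{equation}\label{div}
\pa_yY=N\,\pa_yU',\qquad N=O_k(1/a).
\end{equation}
This holds even at the points where $\pa_yU'$ is singular.

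\emph{Step 4: the horizontal mapping.} Put $H=h\circ\Pi+(q\circ\Pi)\cdot\phi$. Then
\[
dH-q(\Pi)\cdot dU=\big(p(\Pi)+\phi\cdot(\pa_xq)(\Pi)\big)dx+\sigma\,dY,
\]
with the row vector $\sigma=\theta(\Pi)+\phi\cdot(\pa_yq)(\Pi)=O_k(a^2d)$. By \eqref{div}, $dY=N\,dU'+(\pa_xY-N\pa_xU')\,dx$. So $G=(x,U,\hat p,\hat q,H)$ is horizontal off $K$, where
\[
\hat q=q(\Pi)+(\sigma N,0),\qquad\hat p=p(\Pi)+\phi\cdot(\pa_xq)(\Pi)+\sigma(\pa_xY-N\pa_xU').
\]
Set $G=F$ on $K$. Since $\pa_xY$ and $\pa_xU'$ are $O_k(1)$, we have $G-F\circ\Pi=O_k(ad)$, and $ad=o(d^k)$. Given $z\notin K$, let $T$ be the Taylor polynomial of $F$ at a nearest point of $K$. It does not depend on $y$, so $F\circ\Pi-F=(F-T)\circ\Pi-(F-T)$. By Taylor's theorem and the chain rule, the derivatives of order $l\le k$ of this difference are $o(d^{k-l})$ at $z$. Hence $G-F=o_k(d^k)$. So $G$ is $C^k$ with the required jet. It is horizontal at the points of $K$ as well, because $\theta=0$ there.
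\end{proof}

We next construct $\tilde h$ from a horizontal mapping. The construction will be used again in Section \ref{s5}, so we assume only that $F=(x,u,p,q,h)$ is \emph{horizontal and of class $C^{k-1,1}$} near $K$. All points considered are close to $K$, all scales $2^{-j}$ are small, and constants may depend on $F$.

Let $P=(P^u,P^q)$ be a polynomial in $x$ of degree at most $k$, and write $v=(v^u,v^q)=w-P$. The \emph{height relative to $P$} is
\[
h_P=h-P^q\cdot v^u .
\]
It is a relative of the area discrepancy of \cite{PSZ1}. Direct computation gives
\begin{gather}
\pa_xh_P=p+P^q\cdot\pa_xP^u+v^q\cdot\pa_xu-v^u\cdot\pa_xP^q,\qquad\pa_yh_P=v^q\cdot\pa_yv^u,\label{dh}\\
h_P-h_{P'}=(P'-P)^q\cdot v^u+c_{PP'},\qquad c_{PP'}=P'^q\cdot(P-P')^u.\label{gauge}
\end{gather}
The polynomial $c_{PP'}$ has degree at most $2k$.

Fix a smooth $\varphi$, supported in the unit ball of $\R^r$, with integral $1$ and vanishing moments of orders $1,\dots,2k$. Let $S_j$ be convolution in $x$ with $2^{jr}\varphi(2^j\cdot)$, and let $\Delta_j=S_{j+1}-S_j$. Thus $S_j$ fixes, and $\Delta_j$ annihilates, the polynomials in $x$ of degree at most $2k$. If $r=0$, then $S_j$ is the identity. For $z=(x,y)$ let $\|\cdot\|_{z,j}$ be the supremum norm on $B(x,2^{-j})\times\{y\}$. Let $P_{z,j}$ be the orthogonal projection of $w(\cdot,y)$ in $L^2(B(x,2^{-j}))$ onto the polynomials of degree at most $k$. Define the vectors
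\[
b_j^P(z)=\big(2^{j(k+1-|\beta|)}\pa_x^\beta\Delta_jh_P(z)\big)_{|\beta|\le k+1},\qquad b_j(z)=b_j^P(z)\big|_{P=P_{z,j}} .
\]
A hat denotes the components with $|\beta|=k+1$.

\begin{lemma}\label{coef}
The following estimates hold.
\begin{enumerate}
\item[(a)] $|b_j(z)-b_j^P(z)|\le C2^j\|w-P\|_{z,j}$.
\item[(b)] $|\pa_yb_j(z)|\le C2^j\|\pa_yw\|_{z,j}$.
\item[(c)] Let $i\le J$ and $\epsilon\le C$. Suppose that polynomials $P,\mathsf p$ of degree at most $k$ satisfy $\|w-P\|_{z,j}+\|p-\mathsf p\|_{z,j}\le\epsilon2^{-jk}$ for $i\le j\le J$. Then
\[
|b_J(z)|+\Big|\sum_{j=i}^J\hat b_j(z)\Big|\le C\epsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The linear functionals of $h_P$ that define $b_j^P(z)$ have norm at most $C2^{j(k+1)}$ for $\|\cdot\|_{z,j}$, and they annihilate polynomials of degree at most $2k$. The projection is bounded in the supremum norm, so $\|w-P_{z,j}\|_{z,j}\le C2^{-jk}$ and $\|P-P_{z,j}\|_{z,j}\le C\|w-P\|_{z,j}$. Now (a) follows from \eqref{gauge}, applied to the pair $P_{z,j},P$.

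For (b), fix $x$ and let $P=P_{z,j}$ vary with $y$. Modulo polynomials of degree at most $2k$, the $y$-derivative of $h_P$ is $v^q\cdot\pa_yu-\pa_yP^q\cdot v^u$. Here $\pa_yP$ is the projection of $\pa_yw$, and (b) follows.

In (c), $P$ is within $C2^{-i}$ of a constant on $B(x,2^{-i})$, so $\pa_xP$ is bounded there. The polynomial $\xi=\mathsf p+P^q\cdot\pa_xP^u$ has degree at most $2k-1$, and \eqref{dh} gives $\|\pa_xh_P-\xi\|_{z,j}\le C\epsilon2^{-jk}$ for $i\le j\le J+1$. Integrating along radii, we see that on $B(x,2^{-J})$ the function $h_P(\cdot,y)$ is within $C\epsilon2^{-J(k+1)}$ of a polynomial of degree at most $2k$. So $|b_J^P(z)|\le C\epsilon$. Next, $\pa_x^\gamma\pa_xS_jh_P(z)=\pa^\gamma\xi(x)+O(\epsilon)$ for $|\gamma|=k$ and $j\in\{i,J+1\}$. Hence the telescoping sum $\sum_{j=i}^J\hat b_j^P(z)$ is $O(\epsilon)$. By (a), replacing $b_j^P$ with $b_j$ costs at most $C\epsilon\sum_j2^{-j(k-1)}\le C\epsilon$.
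\end{proof}

The scale at which we smooth the height in $x$ is a degenerate distance to $K$:
\[
\ell(z)=\inf_\gamma\int_\gamma\big(|dx|+d^{k-1}|dy|\big),
\]
where $\gamma$ runs over the Lipschitz paths from $z$ to $K$. Along any path, $d^k/k$ changes by at most this integral. Thus, near $K$,
\begin{equation}\label{ell}
d^k/k\le\ell\le2d .
\end{equation}

\begin{lemma}\label{height}
Let $F=(x,u,p,q,h)$ be horizontal and $C^{k-1,1}$ near $K$. Assume the following.
\begin{enumerate}
\item[(A)] There are $\bar w,\bar p\in C^k$, whose $k$-jets on $K$ do not depend on $y$, such that for $|\beta|\le k-1$ the derivatives $\pa^\beta(w-\bar w,\,p-\bar p)$ vanish on $K$ and are $o(d^{k-|\beta|})$.
\item[(B)] For every $M\ge1$,
\[
\lim_{i\to\infty}\ \sup\Big\{|b_J(z)|+\Big|\sum_{j=i}^J\hat b_j(z)\Big|:\ J\ge i,\ \ell(z)\le M2^{-J}\Big\}=0 .
\]
\end{enumerate}
Let $(\tilde u,\tilde q)$ be the Whitney extension of $\bar w$. Then there is a $C^k$ function $\tilde h$ near $K$, equal to $h$ on $K$, that satisfies \eqref{cond} with $\bar p$ in place of $p$.
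\end{lemma}

\begin{proof}
Let $Q$ be a small Whitney cube with side $\rho$ and centre $(x_Q,y_Q)$. In this proof $o_k(\rho^\alpha)$ denotes a function whose derivatives of order $l\le k$ are $o(\rho^{\alpha-l})$, uniformly as $\rho\to0$. Let $P_Q(x)$ and $p_Q(x)$ be the Taylor polynomials of $\bar w$ and $\bar p$ at $a_Q$. Put
\[
H_Q(x)=h_{P_Q}(x,y_Q),\qquad\xi_Q=p_Q+P_Q^q\cdot\pa_xP_Q^u .
\]
By (A), within distance $C\rho$ of $Q$ the derivatives of order $l\le k-1$ of $w-P_Q$ and $p-p_Q$ are $o(\rho^{k-l})$. Those of order $k$ are essentially bounded. In particular $\pa_xH_Q=\xi_Q+o(\rho^k)$ there, by \eqref{dh}.

Let $\Theta$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and put $\zeta_j=S_j[\Theta(2^j\ell)]$. Then $|\pa_x^\beta\zeta_j|\le C2^{j|\beta|}$. Since $\ell$ is $1$-Lipschitz in $x$, we have $\zeta_j=1$ where $\ell\le2^{-j}$ and $\zeta_j=0$ where $\ell\ge4\cdot2^{-j}$. For $(x,y_Q)\in Q^*$ define
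\begin{equation}\label{Ht}
\tilde H_Q=S_iH_Q+\sum_{j\ge i}\zeta_j(\cdot,y_Q)\,\Delta_jH_Q ,
\end{equation}
where $\sup_{Q^*}\ell<2^{-i}\le C\rho$. The result does not depend on the choice of $i$. Fix such an $x$, and let $J\ge i$ be the largest integer with $2^{-J}>\ell(x,y_Q)$. Near $x$ the cutoffs equal $1$ for $j\le J$ and $0$ for $j\ge J+4$, so $\tilde H_Q$ is smooth. By \eqref{ell}, $2^J\rho^k\le C$.

\emph{Step 1. We have}
\begin{equation}\label{step1}
\pa_x\tilde H_Q-\xi_Q=o_k(\rho^k),\qquad\tilde H_Q-H_Q=o(\rho^{k+1}).
\end{equation}
Both statements hold for $S_iH_Q$, because $S_i$ fixes polynomials of degree at most $2k$. By Lemma \ref{coef}(a), $b_j^{P_Q}-b_j=2^jo(\rho^k)$ at $(x,y_Q)$. These errors, summed over $i\le j\le J+C$, are $o(1)$. So (B) gives
\begin{equation}\label{LP}
\pa^\beta\Delta_jH_Q(x)=o\big(2^{-j(k+1-|\beta|)}\big)\qquad(i\le j\le J+C,\ |\beta|\le k+1),
\end{equation}
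and also $\sum_{j=i}^J\pa^\beta\Delta_jH_Q(x)=o(1)$ for $|\beta|=k+1$. The derivatives of order $l\le k$ of the sum in \eqref{Ht} are $o(\rho^{k+1-l})$, by \eqref{LP} and a geometric series. For $l=k+1$ we use the second estimate for $j\le J$, and \eqref{LP} for the three remaining terms. This proves \eqref{step1}.

\emph{Step 2. On $Q^*\cap Q'^*$ we have, with $c=c_{P_QP_{Q'}}$,}
\begin{equation}\label{step2}
\tilde H_Q-\tilde H_{Q'}-c=o_k(\rho^{2k}).
\end{equation}
Let $v(x,t)=w(x,y_{Q'}+t(y_Q-y_{Q'}))-P_Q(x)$. By \eqref{dh} and \eqref{gauge},
\[
R:=H_Q-H_{Q'}-c=\int_0^1v^q\cdot\pa_tv^u\,dt+(P_{Q'}-P_Q)^q\cdot v^u(\cdot,0).
\]
Here $P_{Q'}-P_Q=o_k(\rho^k)$. Apply \eqref{parts} to mollifications of $v$. In each product both factors have order at most $k$, and the total order is at most $k+1<2k$. So one factor has order at most $k-1$. It follows that $\|\pa^\beta R\|_\infty=o(\rho^{2k-|\beta|})$ on $B(x_Q,C\rho)$ for $|\beta|\le k$.

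Use the same $i$ for both cubes. Near $x$, the left side of \eqref{step2} equals
\[
S_{J+1}R+\sum_{j=J+1}^{J+3}\zeta_j(\cdot,y_Q)\Delta_jR+\sum_{j\ge i}\big(\zeta_j(\cdot,y_Q)-\zeta_j(\cdot,y_{Q'})\big)\Delta_jH_{Q'} .
\]
The first two expressions are $o_k(\rho^{2k})$, since $|\pa^\beta\Delta_jR|\le C2^{-j(k-|\beta|)}\|D^kR\|_\infty$. For the third, the definition of $\ell$ gives $|\ell(\cdot,y_Q)-\ell(\cdot,y_{Q'})|\le C\rho^k$ on $B(x_Q,C\rho)$. By \eqref{ell}, the numbers $\ell(x,y_Q)$ and $\ell(x,y_{Q'})$ are comparable, so only terms with $|j-J|\le C$ occur. Moreover
\[
|\pa_x^\beta(\zeta_j(\cdot,y_Q)-\zeta_j(\cdot,y_{Q'}))|\le C2^{j(|\beta|+1)}\rho^k .
\]
With \eqref{LP} for $Q'$, the derivatives of order $l\le k$ of each term are $o(\rho^k2^{-j(k-l)})$, and hence $o(\rho^{2k-l})$. This proves \eqref{step2}.

\emph{Step 3.} On $Q^*$ put $\tilde v=(\tilde u,\tilde q)-P_Q$ and $\tilde h_Q=\tilde H_Q+P_Q^q\cdot\tilde v^u$. Then
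\[
d\tilde h_Q-\tilde q\cdot d\tilde u=(p_Q+\pa_x\tilde H_Q-\xi_Q)\,dx+\tilde v^u\cdot dP_Q^q-\tilde v^q\cdot d\tilde u .
\]
By \eqref{wh} and \eqref{step1}, the $dx$-part is $\bar p+o_k(\rho^k)$. The $dy$-part is $-\tilde v^q\cdot\pa_y\tilde v^u=o_k(\rho^{2k-1})$. By \eqref{step2},
\[
\tilde h_Q-\tilde h_{Q'}=\tilde H_Q-\tilde H_{Q'}-c+(P_Q-P_{Q'})^q\cdot\tilde v^u=o_k(\rho^{2k}).
\]
Define $\tilde h=\sum\chi_Q\tilde h_Q$ off $K$ and $\tilde h=h$ on $K$. Differentiating the partition of unity produces the term $\sum_{Q'}(\tilde h_{Q'}-\tilde h_Q)\,d\chi_{Q'}=o_k(\rho^{2k-1})$. So the estimates \eqref{cond} hold off $K$. Finally,
\[
\tilde h_Q-h=(\tilde H_Q-H_Q)+(H_Q-h_{P_Q})+P_Q^q\cdot(\tilde u-u)=o(\rho^k).
\]
Thus $\tilde h$ is differentiable at the points of $K$, where $d\tilde h=dh=\bar p\cdot dx+\tilde q\cdot d\tilde u$. This completes the verification of \eqref{cond}, which in turn shows that $d\tilde h\in C^{k-1}$.
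\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Suppose that $\tilde h$ is given. By \eqref{wh} and \eqref{cond}, Lemma \ref{correct} applies to $\tilde u,\tilde q,\tilde h$, and $\pa_x\tilde h-\tilde q\cdot\pa_x\tilde u$ has the same $k$-jet on $K$ as $p$. This gives $G$.

Conversely, suppose that $G$ is given. Its first $r$ components, together with $y$, form a mapping with the $k$-jet of the identity on $K$. This is a diffeomorphism near $K$. Composing $G$ with its inverse, we may assume that $F$ itself is horizontal near $K$. Then (A) holds with $\bar w=w$ and $\bar p=p$. Since $D^kF$ is uniformly continuous near $K$, (B) follows from Lemma \ref{coef}(c), applied with the Taylor polynomials of $w(\cdot,y)$ and $p(\cdot,y)$ at $x$. Lemma \ref{height} provides $\tilde h$. By \eqref{cond} and \eqref{hor}, $d\tilde h-dh$ has zero $(k-1)$-jet on $K$, so $\tilde h$ and $h$ have the same $k$-jet on $K$.
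\end{proof}

\begin{proof}[Proof of Corollary \ref{formal}]
Use Lemma \ref{normal}, and replace $K$ by its intersection with a small closed ball. Then $w\in C^{k+1}$ and $\pa_yw$ has zero $(k-1)$-jet on $K$, so $\pa_yw=O_k(d^k)$. By Taylor's theorem, $dh-p\cdot dx-q\cdot du=o_k(d^{2k-1})$. Apply Lemma \ref{correct}.
\end{proof}

\section{The Luzin property}\label{s5}

\begin{lemma}\label{walls}
Let $F=(x,u,p,q,h)$ be horizontal and $C^{k-1,1}_{\rm loc}$ on a bounded open set, let $Z=\{\pa_yF=0\}$, and let $\varepsilon>0$. There is a compact set $K\subset Z$ with $|Z\setminus K|<\varepsilon$ for which {\rm(A)} and {\rm(B)} hold.
\end{lemma}

\begin{proof}
\emph{Step 1: condition} (A). By the classical Luzin property there are $\bar w,\bar p\in C^k$ that equal $w,p$ on a set $E\subset Z$ with $|Z\setminus E|<\varepsilon/3$. A locally Lipschitz function is differentiable, with zero differential, at almost every point of its zero set. Hence at almost every point of $E$ the derivatives of $(w-\bar w,p-\bar p)$ of order at most $k$ exist and vanish, and so do those of $\pa_y(\bar w,\bar p)$ of order at most $k-1$. By Egorov's theorem there is a compact set $K_0$ of such points, with $|E\setminus K_0|<\varepsilon/3$, such that
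\[
t^{-1}\sup_{B(a,t)}|D^{k-1}(w-\bar w,p-\bar p)|\to0\quad\text{as }t\to0,\text{ uniformly for }a\in K_0 .
\]
Then (A) holds for every compact $K\subset K_0$.

\emph{Step 2: the walls.} Let $\Psi\in C^{k-1,1}(\R^m)$ have compact support and equal $(w,p)$ near $K_0$. For a dyadic cube $R$ of side $2^{-j}$, let $T_R$ be the best approximation of $\Psi$ in $L^2(3R)$ by polynomials of degree at most $k$. Put $\alpha_R=2^{jk}\sup_{3R}|\Psi-T_R|$. We claim that
\begin{equation}\label{carl}
\alpha_R\le C,\qquad\sum_R\alpha_R^{m+2}|R|<\infty .
\end{equation}
Subtracting a Taylor polynomial of order $k-1$ from $\Psi$ shows that $\alpha_R\le C$ and that $\Psi-T_R$ is $C2^{-j(k-1)}$-Lipschitz on $3R$. Let $\Psi_j$ be obtained by restricting the Fourier transform of $\Psi$ to the ball of radius $2^j$. The Lipschitz bound and the Poincar\'e inequality give
\[
\alpha_R^{m+2}|R|\le C2^{2jk}\int_{3R}|\Psi-T_R|^2\le C\int_{3R}\big(2^{2jk}|\Psi-\Psi_j|^2+2^{-2j}|D^{k+1}\Psi_j|^2\big).
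\]
By Plancherel's theorem, the sum over all $R$ and $j$ is at most $C\|D^k\Psi\|_2^2$. This proves \eqref{carl}.

Lemma \ref{coef}(c), with $i=J=j$, gives $|b_j|\le C_1\alpha_R$ on each small closed cube $R$ near $K_0$. In particular the $b_j$ are uniformly bounded. For all $j\ge j_0$ and all $R$ of side $2^{-j}$, delete from $K_0$ the open neighbourhood of $\pa R$ of radius $2^{-j}(C_1\alpha_R)^{m+2}$. By \eqref{carl}, the deleted measure is less than $\varepsilon/3$ when $j_0$ is large. Let $K$ be the compact set that remains. For large $j$ and for $z$ near $K$,
\begin{equation}\label{wall}
d(z)\ge2^{-j}|b_j(z)|^{m+2}\quad\text{if }z\in\pa R\text{ for a dyadic cube }R\text{ of side }2^{-j}.
\end{equation}
It remains to prove (B). By (A) and Lemma \ref{coef}(b), there is a bounded nondecreasing function $e$ with $e(0+)=0$ such that
\begin{equation}\label{grad}
|\pa_yb_j|\le2^j\,e(d+2^{-j})\,(d+2^{-j})^{k-1}.
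\end{equation}

\emph{Step 3: a path with $x$ constant.} Fix $M$, on which constants may now depend. Let $z=(x,y)$ satisfy $\ell(z)\le M2^{-J}$, and put $\lambda=2M2^{-J}$. Take a path from $z$ to $K$ for which the integral defining $\ell$ is less than $\lambda$. Project it onto $\{x\}\times\R^s$, which moves each point by at most $\lambda$. Stop the projected path at the first point $z'$ with $d(z')\le2\lambda$. Before that time, the projection increases $d$ by a factor of at most $2$. We obtain a path $\gamma$ in $\{x\}\times\R^s$ from $z$ to $z'$ with
\begin{equation}\label{cost}
\int_\gamma d^{k-1}|dy|\le C2^{-J},\qquad d(z')\le C2^{-J}.
\end{equation}
Either $\gamma$ is constant, or $2^{-J}\le d\le C2^{-J/k}$ along it.

Apply Lemma \ref{coef}(c) at $z'$, with the Taylor polynomials of $\bar w,\bar p$ at a nearest point of $K$. It shows that $b_J(z')$ and $\sum_{j=i}^J\hat b_j(z')$ tend to $0$ as $i\to\infty$, uniformly in $J\ge i$ and $z$. Integrating \eqref{grad} along $\gamma$ gives $|b_J(z)-b_J(z')|\le Ce(C2^{-J/k})$. This proves the part of (B) that concerns $b_J(z)$, for every $M$. Since $\ell(z)$ and $\ell(z')$ are at most $C2^{-j}$ for all $j\le J$, it also gives numbers $\epsilon_j\to0$, independent of $z$ and $J$, such that
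\begin{equation}\label{small}
D_j:=|b_j(z)-b_j(z')|\le\epsilon_j\qquad(j\le J).
\end{equation}

\emph{Step 4: summability.} We claim that, for $\nu=1/(k(m+2)+1)$ and large $j\le J$,
\begin{equation}\label{decay}
D_j\le C\big(2^{-j}+2^{-\nu(J-j)}\big).
\end{equation}
Write $t=2^{-j}$ and $D=D_j$, and assume $D>0$. Recall that $D\le C$. At one endpoint of $\gamma$ we have $|b_j|\ge D/2$. Follow $\gamma$ from that endpoint until $b_j$ has first changed by $D/4$. On this part of $\gamma$ we have $|b_j|\ge D/4$. Cut it into consecutive arcs, ending each arc when it first reaches distance $2\sqrt m\,t$ from its initial point. Only the last arc may be incomplete.

If $d\ge t$ on an arc, then by \eqref{grad} the change of $b_j$ along it is at most $Ct^{-1}\int d^{k-1}|dy|$, the integral being taken over the arc.

Any other arc lies within distance $Ct$ of $K$, and so does its chord. Integrating \eqref{grad} along the chord shows that $b_j$ changes by at most $Ct^{k-1}$, however long the arc is. If such an arc is complete, it meets the boundary of a dyadic cube of side $t$. At that point $d\ge t(D/4)^{m+2}$, by \eqref{wall}. Since $d$ is $1$-Lipschitz, the integral of $d^{k-1}$ over the arc is at least $c\,t^kD^{k(m+2)}$. So the change of $b_j$ is at most $CD^{-k(m+2)}t^{-1}\int d^{k-1}|dy|$.

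Summing over the arcs and using \eqref{cost}, we get
\[
D/4\le CD^{-k(m+2)}2^{j-J}+Ct^{k-1},
\]
which implies \eqref{decay}. Now use \eqref{small} for the last $N$ indices and \eqref{decay} for the others:
\[
\sum_{j=i}^JD_j\le N\sup_{j\ge i}\epsilon_j+C2^{-i}+C2^{-\nu N}.
\]
Let $i\to\infty$ and then $N\to\infty$. Together with the estimate at $z'$ from Step 3, this proves~(B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{luzin}]
Let $\Omega_r$ be the set where $DF$ has rank $r$. By Lemma \ref{normal}, each point of $\Omega_r$ has a neighbourhood $V$ with a $C^{k-1,1}$ diffeomorphism $\Phi$ such that $F\circ\Phi^{-1}$ is in normal form, up to an automorphism of $\Hn$. We take $V$ and $\Phi(V)$ bounded and $\Phi$ bi-Lipschitz. For this mapping the set $Z$ is $\Phi(V\cap\Omega_r)$. Lemmas \ref{walls} and \ref{height} give a compact set $K\subset Z$ of nearly full measure and a function $\tilde h$. By \eqref{cond}, the $k$-jet of $\tilde h$ on $K$ does not depend on $y$. Theorem \ref{ext}, applied to $(x,\tilde u,\bar p,\tilde q,\tilde h)$, gives a horizontal $G_0\in C^k(\R^m,\Hn)$ with $G_0=F\circ\Phi^{-1}$ on $K$.

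By the classical Luzin property, some $\bar\Phi\in C^k(\R^m,\R^m)$ equals $\Phi$ off a subset of $V$ of small measure. Then $G_0\circ\bar\Phi$ is horizontal and $C^k$ on $\R^m$, and it equals $F$ on $V\cap\Omega_r$ off a set of arbitrarily small measure.

Countably many of the sets $V\cap\Omega_r$ cover $\Omega$. We therefore find finitely many disjoint compact sets $K_i\subset\Omega$ with $|\Omega\setminus\bigcup K_i|<\varepsilon$, and horizontal mappings $G_i\in C^k(\R^m,\Hn)$ with $G_i=F$ on $K_i$. Choose smooth $\chi_i,\eta_i:\R^m\to[0,1]$ with $\chi_i=1$ near $K_i$ and $\eta_i=1$ near $\operatorname{supp}\chi_i$, the $\eta_i$ having disjoint compact supports. Let $\sigma_i:[0,1]\to\Hn$ be a smooth horizontal curve from $0$ to $G_i(0)$. Define
\[
G(z)=\begin{cases}
G_i(\chi_i(z)z),&z\in\operatorname{supp}\chi_i,\\
\sigma_i(\eta_i(z)),&z\in\operatorname{supp}\eta_i\setminus\operatorname{supp}\chi_i,\\
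0,&\text{otherwise.}
\end{cases}
\]
Near every point, $G$ is a horizontal $C^k$ mapping precomposed with a smooth one. So $G$ is horizontal and $C^k$, and $G=F$ on $\bigcup K_i$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{alg}}

\begin{proof}
The first step is modelled on the description of rank two bundles on the projective plane by monads, but only linear algebra is needed. Let $R=\R[t_1,t_2,t_3]/(t_1^4,t_2^4,t_3^4)$, with graded pieces $R_i$, and let $\mathbf t=(t_1,t_2,t_3)$. We have $\dim R_3=10$, $\dim R_4=12$ and $R_9\cong\R$, and the pairing $R_4\times R_5\to R_9$ is perfect. The Koszul complex
\[
0\to R_{i-3}\xrightarrow{\ \mathbf t\ }R_{i-2}^3\xrightarrow{\ \mathbf t\times\ }R_{i-1}^3\xrightarrow{\ \mathbf t\cdot\ }R_i\to0
\]
is exact unless $4$ divides $i$. Indeed, it is the part of total degree $i$ of the tensor product of three complexes $\R[t]/(t^4)\xrightarrow{t}\R[t]/(t^4)$, each of which has homology only in total degrees $0$ and $4$.

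By exactness for $i=6$, the alternating form $\omega(e,e')=(\mathbf t\times e)\cdot e'\in R_9$ on $R_4^3$ has radical $\mathbf tR_3$, of dimension $10$. So $W=R_4^3/\mathbf tR_3$ is symplectic of dimension $26$. For $f\in R_4$ define $b_f:\R^3\to W$ by $b_fv=[fv]$. The images of these maps span $W$. If $b_f=0$, then $f\mathbf t=0$, and so $f=0$ by exactness for $i=7$. We claim that a linear map $b:\R^3\to W$ satisfies
\[
\omega(bv,b_fv)=0\quad\text{for all }v\text{ and }f
\]
if and only if it is one of the $b_f$. The maps $b_f$ clearly have this property. Conversely, the property gives $(\mathbf t\times bv)\cdot v=0$ in $R_5$, so $\mathbf t\times bv=c\times v$ for some $c\in R_5^3$. Taking the scalar product with $\mathbf t$ gives $\mathbf t\times c=0$. By exactness for $i=7$, $c=f\mathbf t$ for some $f\in R_4$. Hence $\mathbf t\times(bv-fv)=0$, that is, $b=b_f$.

Let $V=V_0\oplus V_1\oplus V_2$, where $V_0=\R^3$, $V_1=W\oplus W$ and $V_2=V_0^*$. Give $V$ the symplectic form that is the orthogonal sum of two copies of $\omega$ and the standard form on $V_0\oplus V_0^*$. Then $\dim V=58$. An operator has degree $i$ if it maps each $V_l$ into $V_{l+i}$, and taking adjoints preserves the degree. The self-adjoint operators $Z_b$ of degree $1$ correspond bijectively to their restrictions $b:V_0\to V_1$. Two of them, $Z_b$ and $Z_{b'}$, commute exactly when $\omega(bv,b'v)=0$ for all $v$. The self-adjoint operators $Y$ of degree $2$ correspond to the alternating forms $\omega(Y\cdot,\cdot)$ on $V_0$.

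Let $\mathcal A$ be spanned by $I$, by the $Z_b$ with $b=(b_f,b_{f'})$, and by all such $Y$. Its elements commute, its dimension is $1+24+3=28$, and $\mathcal AV_0$ spans $V$. In particular, an operator that commutes with $\mathcal A$ and vanishes on $V_0$ is zero.

Let $Z$ be self-adjoint and commute with $\mathcal A$. Since $\mathcal A$ is graded, we may assume that $Z$ is homogeneous. If its degree is negative, it vanishes on $V_0$, so $Z=0$. If its degree is $1$, then $Z\in\mathcal A$ by the claim, and if it is $2$, then $Z\in\mathcal A$ by definition. If its degree is $0$, then each $YZ$ is self-adjoint, so every alternating form on $V_0$ vanishes on all pairs $(Zv,v)$. Thus $Z$ is a scalar on $V_0$, and hence on $V$. In all cases $Z\in\mathcal A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} Z. M. Balogh and K. F\"assler, \emph{Rectifiability and Lipschitz extensions into the Heisenberg group}, Math. Z. 263 (2009), 673--683.
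\bibitem{CPS} M. Capolli, A. Pinamonti and G. Speight, \emph{A $C^m$ Lusin approximation theorem for horizontal curves in the Heisenberg group}, Calc. Var. Partial Differential Equations 60 (2021), Paper 49.
\bibitem{Co} R. C. Courter, \emph{The dimension of maximal commutative subalgebras of $K_n$}, Duke Math. J. 32 (1965), 225--232.
\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem{DIZ} M. Drake, A. Israel and S. Zimmerman, \emph{The Whitney extension problem in Carnot groups}, arXiv:2611.10216.
\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Wrinkled embeddings}, arXiv:1108.1265.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fef} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005), 509--577.
\bibitem{Gr} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.
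\bibitem{JS} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.
\bibitem{LT} F.-C. Liu and W.-S. Tai, \emph{Approximate Taylor polynomials and differentiation of functions}, Topol. Methods Nonlinear Anal. 3 (1994), 189--196.
\bibitem{PSZ1} A. Pinamonti, G. Speight and S. Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. 371 (2019), 8971--8992.
\bibitem{PSZ2} A. Pinamonti, G. Speight and S. Zimmerman, \emph{Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group}, arXiv:2310.06953.
\bibitem{Sp} G. Speight, \emph{Lusin approximation and horizontal curves in Carnot groups}, Rev. Mat. Iberoam. 32 (2016), 1423--1444.
\bibitem{SZ} G. Speight and S. Zimmerman, \emph{Quotient maps, pliability, and Lusin approximation in Carnot groups}, arXiv:2611.31017.
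\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{WY} S. Wenger and R. Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010), 1137--1149.
\bibitem{Wh1} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\bibitem{Wh2} H. Whitney, \emph{On totally differentiable and smooth functions}, Pacific J. Math. 1 (1951), 143--159.
\bibitem{Z1} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.
\bibitem{Z2} S. Zimmerman, \emph{Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group}, Rev. Mat. Iberoam. 39 (2023), 539--562.
\end{thebibliography}

\end{document}
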